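\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\de{\delta}
\def\ga{\gamma}
\def\la{\lambda}
\def\si{\sigma}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\VV{{\mathbf V}}
\def\EN{{\mathcal E}}
\def\St{{\mathcal S}}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}

\title[Vanishing discount limits on networks]
{The set of vanishing discount limits for Hamilton--Jacobi equations on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the limit points, as the discount factor vanishes, of the solutions to discounted Hamilton--Jacobi equations on a finite network. The Hamiltonians are continuous and coercive. In place of convexity we only ask that, over a dense set of points, they cross the critical level finitely many times. We prove that the whole family converges on every tree. On a general network we give an asymptotic representation formula and a necessary and sufficient condition for convergence, and we bound the dimension of the limit set by the maximal number $\nu$ of disjoint circuits. Under the quasiconvexity assumptions of Pozza and Siconolfi, who left the uniqueness of the limit open, the limit sets are, up to isometry, exactly the continua of $(\R^\nu,|\cdot|_\infty)$. Uniqueness therefore fails, even for smooth Hamiltonians, on each network which is not a tree. It holds on all networks in the convex case. Without the finiteness condition every metrizable continuum occurs, already on a single arc.
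\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the vanishing discount limit on a finite network $\Gamma$ of arbitrary geometry. Each arc $\ga$ carries a continuous and coercive Hamiltonian $H_\ga$, and the equations
\[\la\,u+H_\ga(s,u')=0\qquad\hbox{in $(0,1)$}\]
are coupled at the vertices by continuity and by a condition of state constraint type. Pozza and Siconolfi \cite{PS}, building on \cite{LS}, \cite{SS}, proved that this problem has a unique solution $u_\la$ for every $\la>0$. Once the critical value is normalized to $0$, the family $u_\la$ is relatively compact. Our object is the set $\Omega$ of its limit points as $\la\to0$.

For quasiconvex Hamiltonians satisfying conditions {\bf (H3)}, {\bf (H4)} of Section \ref{quasi}, it is shown in \cite{PS} that the elements of $\Omega$ solve the Eikonal equation and are determined by their traces on a part of the Aubry set. Whether $\Omega$ is a single point is left open there.

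On closed manifolds the answer is positive for convex Hamiltonians, by a theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}; see \cite{IMT} for state constraint problems. Gomes, Mitake and Tran \cite{GMT} extended it to Hamiltonians having a convex exponential and, on the circle, to multiple wells with a potential of small oscillation. Ni and Zavidovique \cite{NZ} treat convex Hamiltonians with power--like nonlinear discounts. In the opposite direction, Ziliotto \cite{Z} found a nonconvex Hamiltonian on the circle for which convergence fails.

We settle the question of \cite{PS}, and we carry out the asymptotic analysis without any convexity. Our only additional hypothesis, called {\bf (F)}, is that $H_\ga(s,\cdot)$ changes sign finitely many times for a dense set of $s$. It covers all Hamiltonians which are quasiconvex, piecewise monotone or real analytic in the momentum, and merely continuous in $s$.

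The outcome depends on the geometry of $\Gamma$ through the maximal number $\nu$ of pairwise disjoint circuits. Under {\bf (F)}, the set $\Omega$ has Hausdorff dimension at most $\nu$, and \emph{on a tree the whole family $u_\la$ converges}, see Theorem \ref{main1}. On any network we have
\[u_\la=\sup\{w\in\St\mid c(\la w)\le0\}+o(1),\]
where $\St$ is a class of critical subsolutions independent of $\la$, and $c(f)$ is the critical value of $H+f$. Moreover $u_\la$ converges if and only if $c(\la w)^+/\la$ has a limit for each $w\in\St$, see Theorem \ref{main2}. For convex Hamiltonians this limit always exists, and we obtain the network version of \cite{DFIZ}.

Under {\bf (H3)} the formula reduces to finitely many explicit scalar equations, and $\Omega$ is isometric to a continuum of $(\R^\nu,|\cdot|_\infty)$, see Theorem \ref{explicit}. Conversely, \emph{every} such continuum is obtained from $C^\infty$ Hamiltonians satisfying all the assumptions of \cite{PS}, see Theorem \ref{smooth}. These assumptions thus guarantee uniqueness of the limit exactly when $\Gamma$ is a tree. Finally, {\bf (F)} cannot be dropped. Without it $\Omega$ can be homeomorphic to any metrizable continuum, on any network, see Theorem \ref{wild}.

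The main point of the proofs is local. A discounted subsolution is a strict critical subsolution where it is positive, but it need not be a critical subsolution where it is negative. We show that, under {\bf (F)}, the positive portions of a convergent sequence of such functions can be glued to the remaining portions of its limit. This produces functions which are subsolutions for \emph{all} small discount factors at once, so that limits taken along unrelated sequences can be compared. We pass from arcs to the network by a backward iteration borrowed from the construction of $\la$--Aubry sets in \cite{PS}.

Section \ref{setting} contains the assumptions and the basic definitions. The gluing argument occupies Section \ref{local}. In Section \ref{comparison} we derive a comparison principle for limit points, and in Section \ref{representation} the representation formula and the convergence criterion. Section \ref{quasi} is about convex and quasiconvex Hamiltonians, and Section \ref{examples} about the realization of prescribed limit sets. Terminology on networks is gathered in Appendix \ref{networks}, and two standard proofs are postponed to Appendix \ref{basic}.

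\section{Setting of the problem}\label{setting}

Let $\Gamma$ be a finite connected network with vertices $\VV$ and arcs $\EN$. Circuits and the number $\nu=\nu(\Gamma)$ are defined in Appendix \ref{networks}. We write $w_\ga=w\circ\ga$ for $w\in C(\Gamma)$, $\|\cdot\|$ for the uniform norm, $r^+=\max\{r,0\}$, and $\ell^\nu_\infty=(\R^\nu,|\cdot|_\infty)$. A \emph{continuum} is a nonempty compact connected metric space.

The Hamiltonians $H_\ga:[0,1]\times\R\to\R$, $\ga\in\EN$, satisfy $H_{-\ga}(s,p)=H_\ga(1-s,-p)$. Throughout the paper they are
\begin{itemize}
\item[{\bf (H1)}] continuous;
\item[{\bf (H2)}] coercive in $p$, uniformly in $s$.
\end{itemize}

Let $H$ be such a Hamiltonian over a compact interval $I$, and let $w,f\in C(I)$. The inequalities $H(s,w')\le f$ and $H(s,w')\ge f$ are understood in the viscosity sense in the interior of $I$. In the first case $w$ is Lipschitz continuous, with a constant depending only on $H$ and $\max f$, and the inequality holds a.e. In the second case we say that $w$ satisfies the \emph{state constraint condition} at an endpoint $s_0$ if $H(s_0,\varphi'(s_0))\ge f(s_0)$ whenever $\varphi$ is $C^1$ and $w-\varphi$ has at $s_0$ a local minimum relative to $I$.

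\begin{Definition}\label{defsol}
Let $u,f\in C(\Gamma)$. The function $u$ is a \emph{subsolution} to $H(x,u')=f$ on $\Gamma$ if $H_\ga(s,u_\ga')\le f_\ga$ for all $\ga\in\EN$. It is a \emph{supersolution} if
\begin{itemize}
\item[{\bf i)}] $H_\ga(s,u_\ga')\ge f_\ga$ for all $\ga\in\EN$;
\item[{\bf ii)}] each vertex is the terminal point of some arc $\ga$ for which $u_\ga$ satisfies the state constraint condition at $s=1$.
\end{itemize}
It is a \emph{solution} if both properties hold.
\end{Definition}

The choice $f=-\la u$ gives the discounted problem
\begin{equation}\label{HJ}\tag{{\bf HJ$_\la$}}
\la\,u+H(x,u')=0\qquad\hbox{on $\Gamma$.}
\end{equation}

\begin{Theorem}[{\cite[Theorems 4.6 and 6.6]{PS}}]\label{PS}
For every $\la>0$ problem \eqref{HJ} has a unique solution $u_\la$. It lies above every subsolution and below every supersolution.
\end{Theorem}

For $f\in C(\Gamma)$, the \emph{critical value} of $H+f$ is the real number
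\[c(f)=\inf\{a\in\R\mid H(x,u')=a-f\ \hbox{has a subsolution on $\Gamma$}\}.\]
The functional $c$ is nondecreasing and commutes with the addition of constants, so it is $1$--Lipschitz. If we set $h_\ga(s)=\min_pH_\ga(s,p)$, then
\begin{equation}\label{lowc}
c(f)\ge h_\ga(s)+f_\ga(s)\qquad\hbox{for all $\ga$ and $s$.}
\end{equation}

\begin{Proposition}\label{compact}
The functions $u_\la+c(0)/\la$ are equibounded, and equi--Lipschitz on the arcs. Their limit points in $C(\Gamma)$, as $\la\to0$, form a continuum $\Omega$ of solutions to $H(x,u')=c(0)$.
\end{Proposition}

See Appendix \ref{basic} for the proof. Subtracting a constant from the Hamiltonians, we assume from now on that $c(0)=0$. Then $\Omega$ is the set of limit points of $u_\la$. Subsolutions to $H=0$, on $\Gamma$ or on an interval, are called \emph{critical}.

We say that $s$ is a \emph{good point} for a Hamiltonian $H$ if $H(s,\cdot)$ changes sign finitely many times. Precisely, only finitely many connected components of $\{p\mid H(s,p)\le0\}$ contain a point where $H(s,\cdot)<0$. The next hypothesis is in force only where it is mentioned.
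\begin{itemize}
\item[{\bf (F)}] For every $\ga\in\EN$, the good points of $H_\ga$ are dense in $[0,1]$.
\end{itemize}

\section{Local analysis on arcs}\label{local}

In this section $I=[l,r]$ is a compact interval, and $H:I\times\R\to\R$ satisfies {\bf (H1)}, {\bf (H2)}. We use the classical comparison argument in the following form, proved in Appendix \ref{basic}.

\begin{Lemma}\label{max}
Let $H(s,w')\le f$ and $H(s,v')\ge g$, and let $w-v$ have at $s_0$ a local maximum relative to $I$. If $s_0$ is an interior point, or an endpoint at which $v$ satisfies the state constraint condition, then $g(s_0)\le f(s_0)$.
\end{Lemma}

\begin{Definition}
A function $w\in C(I)$ is a \emph{stable subsolution} if
\[H(s,w')\le-\de\,w^+\qquad\hbox{for some $\de>0$.}\]
We denote by $\St(I,H)$ the closure in $C(I)$ of the set of stable subsolutions.
\end{Definition}

A stable subsolution is critical, and it satisfies $H(s,w')\le-\la w$ for all $\la\in(0,\de]$. It can therefore be compared with supersolutions along any sequence of discount factors.

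\begin{Proposition}\label{loccomp}
Let $w\in\St(I,H)$. Let $v$ be the uniform limit of functions $v_n$ with $H(s,v_n')\ge-\la_nv_n$, where $\la_n\to0^+$. Then
\[\max_I(w-v)\le\max\{0,\,(w-v)(l),\,(w-v)(r)\}.\]
Any endpoint at which all the $v_n$ satisfy the state constraint condition can be omitted from the right hand side.
\end{Proposition}

\begin{proof}
By density we may assume that $w$ is stable. For $n$ large, Lemma \ref{max} gives $w\le v_n$ at any maximizer of $w-v_n$ which is an interior point, or an endpoint carrying the state constraint condition. Hence the assertion holds with $v_n$ in place of $v$, and we let $n\to\infty$.
\end{proof}

Our goal is to show that $\St(I,H)$ contains all limits of discounted subsolutions. We need two facts on the Dini derivative
\[d^+w(z)=\limsup_{s\downarrow z}\frac{w(s)-w(z)}{s-z}.\]
Statements of this kind are well known in dimension one, see \cite{JS}, \cite{ATY}, \cite{LS}.

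\begin{Lemma}\label{slopes}
Let $a\in\R$, let $H(s,w')\le a$ in an open interval $J\subset I$, and let $z\in J$.
\begin{itemize}
\item[{\bf i)}] If $q>d^+w(z)$ and $H(\cdot,q)>a$ in $J$, then $w(z)-w(s)\le q\,(z-s)$ for all $s<z$ in $J$.
\item[{\bf ii)}] $H(z,d^+w(z))\le a$.
\end{itemize}
\end{Lemma}

\begin{proof}
In {\bf i)}, the function $\phi(s)=w(s)-qs$ has no local maximum in $J$, and $\phi(z')<\phi(z)$ for some $z'>z$. If $\phi(s)<\phi(z)$ for some $s<z$, then $\phi$ has a local maximum in $(s,z')$, which is impossible.

For {\bf ii)}, set $p=d^+w(z)$ and suppose $H(z,p)>a$. Then $H>a$ on $[z,z+\eta]\times[p-\eta,p+\eta]$ for some $\eta>0$. The function $\phi(s)=w(s)-ps$ has no local maximum in $(z,z+\eta)$. It is therefore monotone on each side of a minimizer over $[z,z+\eta]$, and in particular on a right neighborhood of $z$. Since $|\phi'|>\eta$ a.e. there, we get $|d^+\phi(z)|\ge\eta$, whereas $d^+\phi(z)=0$.
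\end{proof}

When $H$ is not quasiconvex, joining two subsolutions at a point may create an inadmissible corner. At a good point this does not happen in the following situation.

\begin{Lemma}\label{glue}
Let $J\subset I$ be an open interval and $z\in J$ a good point. Assume that $H(s,w_n')\le-\de_n<0$ in $J$ and that $w_n\to w$ uniformly. Then, for all large $n$,
\[\hat w_n(s)=\begin{cases}w(s)&\hbox{if $s\le z$,}\\ w_n(s)-w_n(z)+w(z)&\hbox{if $s\ge z$}\end{cases}\]
is a critical subsolution in $J$. The same holds with the two sides of $z$ exchanged.
\end{Lemma}

\begin{proof}
By stability $w$ is a critical subsolution, so only the point $z$ has to be examined. Set $p_n=d^+w_n(z)$. By Lemma \ref{slopes} {\bf ii)} we have $H(z,p_n)<0$. Let $B_n$ be the component of $\{H(z,\cdot)\le0\}$ containing $p_n$; it is a compact interval. As $z$ is good, the sequence $B_n$ takes finitely many values. So, for every large $n$, there are infinitely many $k$ with $B_k=B_n$. We fix such an $n$ and set $\bar q=\max B_n$.

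There are numbers $q>\bar q$, arbitrarily close to $\bar q$, with $H(z,q)>0$. For each of them $H(\cdot,q)>0$ in some open interval $J_q\subset J$ containing $z$. If $B_k=B_n$ then $p_k<q$, and Lemma \ref{slopes} {\bf i)} applies to $w_k$ in $J_q$, with $a=0$. Since $J_q$ does not depend on $k$, we obtain in the limit
\begin{equation}\label{left}
w(z)-w(s)\le q\,(z-s)\qquad\hbox{for $s<z$ in $J_q$.}
\end{equation}

Now let a $C^1$ function $\varphi$ touch $\hat w_n$ from above at $z$. Looking to the right of $z$ we find $\varphi'(z)\ge p_n$, while \eqref{left} gives $\varphi'(z)\le q$. Letting $q\to\bar q$, we get $\varphi'(z)\in[p_n,\bar q]\subset B_n$, so that $H(z,\varphi'(z))\le0$. The last assertion follows by the change of variable $s\mapsto-s$.
\end{proof}

\begin{Theorem}\label{key}
Assume that the good points are dense in $I$. If $H(s,w_n')\le-\la_nw_n$ with $\la_n\to0^+$, and $w_n\to w$ uniformly in $I$, then $w\in\St(I,H)$.
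\end{Theorem}

\begin{proof}
Fix $\eps>0$. The compact set $\{w\ge\eps\}$ meets finitely many components of $\{w>0\}$. We can thus find a finite, possibly empty, union $E\subset\{w>0\}$ of disjoint compact intervals such that
\begin{itemize}
\item[--] the interior of $E$ relative to $I$ contains $\{w\ge\eps\}$;
\item[--] the endpoints of these intervals, other than $l$ and $r$, are good.
\end{itemize}
There are $\kappa>0$ and a neighborhood of $E$ in $I$ on which $w_n\ge\kappa$, and hence $H(s,w_n')\le-\la_n\kappa$, for all large $n$.

Let $\hat w_n$ be the Lipschitz function with $\hat w_n(l)=w(l)$ whose derivative is $w_n'$ a.e. in $E$ and $w'$ a.e. outside $E$. Since $E$ has finitely many components, $\hat w_n\to w$ uniformly. The function $w$ is a critical subsolution by stability. By Lemma \ref{glue}, applied at the endpoints of $E$ interior to $I$, so is $\hat w_n$ for $n$ large.

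Fix such an $n$ with $\|\hat w_n-w\|\le\eps$, and put $\tilde w=\hat w_n-2\eps$. This critical subsolution is negative outside $\{w\ge\eps\}$, and $H(s,\tilde w')\le-\la_n\kappa$ in the interior of $E$. It is therefore stable. As $\|\tilde w-w\|\le3\eps$, the proof is complete.
\end{proof}

\begin{Remark}\label{circle}
Consider the usual periodic problem on $\R/\mathbb Z$, with critical value $0$ and dense good points. Let $w$, $v$ be two limit points of its discounted solutions $u_\la$, with $\max(w-v)>0$. Theorem \ref{key} and Proposition \ref{loccomp}, applied in $[l,l+1]$, give $\max(w-v)\le(w-v)(l)$ for every $l$. Hence $w-v$ is constant, and $u_\la-u_\la(0)$ converges. This applies to the multiple well Hamiltonians $F(p)-V(s)$ of \cite{GMT}, with no restriction on the oscillation of the continuous potential $V$.
\end{Remark}

\section{A comparison principle for limit points}\label{comparison}

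We go back to the network and define
\[\St=\{w\in C(\Gamma)\mid w_\ga\in\St([0,1],H_\ga)\ \hbox{for all $\ga\in\EN$}\}.\]
This is a closed set of critical subsolutions. Its elements are thus equi--Lipschitz on the arcs and have equibounded oscillation. It is preserved by subtraction of positive constants. By Theorem \ref{key},
\begin{equation}\label{incl}
\Omega\subset\St\qquad\hbox{whenever {\bf (F)} holds.}
\end{equation}

\begin{Definition}
A \emph{selection} is a map $\pi:\VV\to\EN$ such that $\pi(x)$ has terminal point $x$. We say that $\pi$ \emph{governs} $u_\la$ if $u_\la\circ\pi(x)$ satisfies the state constraint condition at $s=1$ for every $x\in\VV$. We denote by $\Omega_\pi$ the set of limits of sequences $u_{\la_n}$, with $\la_n\to0$, all governed by $\pi$.
\end{Definition}

There are finitely many selections, and by Definition \ref{defsol} each $u_\la$ is governed by one of them. So $\Omega$ is the finite union of the compact sets $\Omega_\pi$.

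Let $T_\pi:\VV\to\VV$ send $x$ to the initial point of $\pi(x)$. As $x$ runs through a periodic orbit of $T_\pi$, the arcs $\pi(x)$ form either a pair $(\ga,-\ga)$ or a circuit. In the latter case we speak of a \emph{circuit of $\pi$}. Distinct periodic orbits are disjoint, and so $\pi$ has at most $\nu$ circuits.

The iteration of $T_\pi$ in the next proof is the one used in \cite[Proposition 7.4]{PS} to reach the $\la$--Aubry set.

\begin{Theorem}\label{comp}
Let $w\in\St$ and $v\in\Omega_\pi$. If $m=\max_\Gamma(w-v)>0$, then $w-v\equiv m$ on some circuit of $\pi$.
\end{Theorem}

\begin{proof}
By Proposition \ref{loccomp}, the value $m$ is attained at a vertex $x$. We apply the same proposition to the arc $\ga=\pi(x)$ on the interval $[l,1]$, omitting the endpoint $1$, and find
\[m\le\max\{0,(w_\ga-v_\ga)(l)\}\qquad\hbox{for all $l\in[0,1)$.}\]
Thus $w-v\equiv m$ on $\pi(x)$, and in particular at $T_\pi(x)$. Iterating, we get $w-v\equiv m$ on all the arcs associated with a periodic orbit of $T_\pi$. If these formed a pair $(\ga,-\ga)$, then both endpoints of $\ga$ could be omitted in Proposition \ref{loccomp}, giving $m\le0$. So they form a circuit.
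\end{proof}

\begin{Theorem}\label{main1}
Assume {\bf (F)}.
\begin{itemize}
\item[{\bf i)}] If $\Gamma$ is a tree, then $\St$ has a largest element, and $u_\la$ converges uniformly to it as $\la\to0$.
\item[{\bf ii)}] In general, $\Omega$ is a finite union of sets isometric to compact subsets of $\ell^\nu_\infty$. In particular its Hausdorff dimension is at most $\nu$.
\end{itemize}
\end{Theorem}

\begin{proof}
A tree has no circuits. By Theorem \ref{comp} any $v\in\Omega$ then dominates all the elements of $\St$, and it belongs to $\St$ by \eqref{incl}. This gives {\bf i)}.

For {\bf ii)}, fix a selection $\pi$ and choose points $y_1,\dots,y_k$, $k\le\nu$, one on each circuit of $\pi$. Let $w\ne v$ belong to $\Omega_\pi$. By \eqref{incl} and Theorem \ref{comp}, applied to $(w,v)$ or to $(v,w)$, we have $\|w-v\|=|w(y_j)-v(y_j)|$ for some $j$. Hence $v\mapsto(v(y_1),\dots,v(y_k))$ is an isometric embedding of $\Omega_\pi$ in $\ell^k_\infty$.
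\end{proof}

\section{Convergence and representation formulae}\label{representation}

The amount by which an element of $\St$ exceeds $u_\la$ can be read from the critical value.

\begin{Proposition}\label{excess}
As $\la\to0$, uniformly for $w$ in bounded subsets of $\St$,
\[\max_\Gamma\,(w-u_\la)^+=\frac{c(\la w)^+}{\la}+o(1).\]
\end{Proposition}

\begin{proof}
Let $w\in C(\Gamma)$. Using $u_\la$ as a subsolution in the definition of $c(\la w)$, we get
\begin{equation}\label{up}
c(\la w)\le\la\max_\Gamma(w-u_\la).
\end{equation}
If $\pi$ governs $u_\la$ and $\xi$ is a circuit of $\pi$, we also have
\begin{equation}\label{down}
c(\la w)\ge\la\min_\xi(w-u_\la).
\end{equation}
Indeed, let $\phi$ be a subsolution to $H(x,\phi')=a-\la w$, and let $y$ maximize $\phi-u_\la$ on $\xi$. We can write $y=\ga(s_0)$, with $\ga$ an arc of $\xi$ and $s_0\in(0,1]$. Lemma \ref{max} gives $-\la u_\la(y)\le a-\la w(y)$, and \eqref{down} follows.

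By compactness, it suffices to prove the assertion along sequences $\la_n\to0$ and $w_n\to w$ in $\St$ such that the $u_{\la_n}$ are governed by the same $\pi$ and converge to some $v$. Put $m=\max(w-v)$, so that $\max(w_n-u_{\la_n})^+\to m^+$. By \eqref{up} we have $\limsup_n c(\la_nw_n)^+/\la_n\le m^+$, which is enough when $m\le0$. When $m>0$, we use \eqref{down} on the circuit given by Theorem \ref{comp} and obtain $\liminf_n c(\la_nw_n)/\la_n\ge m$.
\end{proof}

\begin{Theorem}\label{main2}
Assume {\bf (F)}.
\begin{itemize}
\item[{\bf i)}] As $\la\to0$, uniformly in $x\in\Gamma$,
\[u_\la(x)=\sup\{w(x)\mid w\in\St,\ c(\la w)\le0\}+o(1).\]
\item[{\bf ii)}] The family $u_\la$ converges if and only if $\lim_{\la\to0^+}c(\la w)^+/\la$ exists for every $w\in\St$. In that case $\lim u_\la$ is the largest $w\in\St$ for which this limit is $0$.
\end{itemize}
\end{Theorem}

\begin{proof}
If $c(\la w)\le0$ then $\min w\le0$, because $c(\la w)\ge\la\min w$. If in addition $w$ exceeds $u_\la$ somewhere, then $\max w\ge-\|u_\la\|$. The elements of $\St$ with these two properties therefore lie in a bounded set independent of $\la$. Proposition \ref{excess} shows that the supremum in {\bf i)} is at most $u_\la+o(1)$.

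For the opposite bound, let $\eps_\la=\dist(u_\la,\Omega)$, which tends to $0$, and take $v\in\Omega$ with $\|u_\la-v\|=\eps_\la$. By \eqref{incl}, $w=v-\eps_\la$ belongs to $\St$. We have $u_\la-2\eps_\la\le w\le u_\la$, and $c(\la w)\le0$ by \eqref{up}. This proves {\bf i)}.

If $u_\la\to u_0$, then $u_0\in\St$, and $c(\la w)^+/\la\to\max(w-u_0)^+$ for all $w\in\St$ by Proposition \ref{excess}. This gives one implication in {\bf ii)}, together with the description of $u_0$. Conversely, assume that the limits exist and take $w\in\Omega\subset\St$. Then $\max(w-u_\la)^+$ has a limit, which must be $0$ since $w$ is a limit point of $u_\la$. So $w\le v$ for all $w,v\in\Omega$, and $\Omega$ is a single point.
\end{proof}

\section{Convex and quasiconvex Hamiltonians}\label{quasi}

The asymptotic results of \cite{PS} are stated under the following conditions.
\begin{itemize}
\item[{\bf (H3)}] For all $\ga$, $s$, $a$, the set $\{p\mid H_\ga(s,p)\le a\}$ is convex, and its interior is $\{p\mid H_\ga(s,p)<a\}$.
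\item[{\bf (H4)}] Each function $h_\ga$ is constant.
\end{itemize}
We will need {\bf (H4)} only in Corollary \ref{C1}. Quasiconvex Hamiltonians satisfy {\bf (F)}. We also use the standard fact, obtained by mollification, that for them a Lipschitz a.e. subsolution is a viscosity subsolution. By \eqref{lowc} we have $h_\ga\le0$. We introduce the compact, possibly empty, set
\[Z=\{\ga(s)\mid\ga\in\EN,\ s\in[0,1],\ h_\ga(s)=0\}.\]

\begin{Lemma}\label{descr}
If the Hamiltonians are convex in $p$, or satisfy {\bf (H3)}, then $\St$ consists of the critical subsolutions $w$ with $w\le0$ on $Z$.
\end{Lemma}

\begin{proof}
We argue on one arc $\ga$. A stable subsolution $w$ satisfies $\de w^++h_\ga\le0$ a.e., hence everywhere. This gives one inclusion.

Conversely, let $w$ be a critical subsolution in $[0,1]$ with $w\le0$ on $\{h_\ga=0\}$, and let $\eps>0$. For small $t>0$ we have $h_\ga\le-t$ on the compact set $E=\{w\ge\eps\}$. For $s\in E$ let $p_t(s)$ be the point of the interval $\{H_\ga(s,\cdot)\le-t\}$ nearest to $w'(s)$, and let $p_t=w'$ outside $E$. Under either assumption, $\{H_\ga(s,\cdot)<0\}$ is dense in $\{H_\ga(s,\cdot)\le0\}$ for $s\in E$. So $p_t\to w'$ a.e. and boundedly as $t\to0$. For small $t$, the function $w_t(s)=w(0)+\int_0^sp_t$ thus satisfies $\|w_t-w\|\le\eps$. Then $w_t-2\eps$ is negative outside $E$, and it is a stable subsolution.
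\end{proof}

\subsection{The convex case}
Let $\mathcal M$ be the subdifferential of $c$ at $0$, that is, the set of measures $\mu$ on $\Gamma$ with $\int f\,d\mu\le c(f)$ for all $f\in C(\Gamma)$. They are probability measures, since $c(f)\le\max f$. Following a point of view which goes back to Ma\~n\'e \cite{M}, we regard them as the projected Mather measures. The selection principle of \cite{DFIZ} then holds on every network.

\begin{Corollary}\label{convex}
If the $H_\ga$ are convex in $p$, then $u_\la$ converges uniformly to the largest critical subsolution $w$ such that $\int w\,d\mu\le0$ for all $\mu\in\mathcal M$.
\end{Corollary}

\begin{proof}
Taking convex combinations of a.e. subsolutions, we see that the continuous functional $c$ is convex. Hence $c(\la w)/\la\to\max_{\mu\in\mathcal M}\int w\,d\mu$ for every $w\in C(\Gamma)$, and Theorem \ref{main2} {\bf ii)} applies. By \eqref{lowc}, $\mathcal M$ contains the Dirac masses at the points of $Z$. So the subsolutions in the statement belong to $\St$, by Lemma \ref{descr}.
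\end{proof}

\subsection{An explicit formula}
In the rest of the section we assume {\bf (H3)}. We set
\[\si_\ga(s,a)=\max\{p\mid H_\ga(s,p)\le a\},\]
with the value $-\infty$ if $a<h_\ga(s)$. On $\{a\ge h_\ga(s)\}$ this function is continuous by {\bf (H3)}, is strictly increasing in $a$, and satisfies $H_\ga(s,\si_\ga(s,a))=a$. A function $w$ is a critical subsolution on $\Gamma$ if and only if
\begin{equation}\label{char}
w_\ga(s_2)-w_\ga(s_1)\le\int_{s_1}^{s_2}\si_\ga(s,0)\,ds\qquad\hbox{for all $\ga\in\EN$, $s_1<s_2$.}
\end{equation}
Real valued suprema and infima of critical subsolutions are thus critical subsolutions. This applies to the functions $S(y,\cdot)$, where
\[S(y,x)=\sup\{w(x)-w(y)\mid w\ \hbox{critical subsolution}\}.\]

A circuit $\xi$ is called \emph{critical} if $\sum_{\ga\in\xi}\int_0^1\si_\ga(s,0)\,ds=0$. On its arcs equality must hold in \eqref{char}, so any two critical subsolutions differ by a constant on $\xi$. For each critical circuit we fix one of its vertices $y_\xi$ and define
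\begin{align*}
\Phi_\xi(\la,\theta)&=\sum_{\ga\in\xi}\int_0^1\si_\ga\Big(s,-\la\big(\theta+S(y_\xi,\ga(s))\big)\Big)\,ds\in[-\infty,+\infty),\\
\theta_\xi(\la)&=\sup\{\theta\in\R\mid\Phi_\xi(\la,\theta)\ge0\}.
\end{align*}
The function $\Phi_\xi(\la,\cdot)$ is nonincreasing, and $|\theta_\xi(\la)|\le\max_\xi|S(y_\xi,\cdot)|$.

\begin{Lemma}\label{tight}
Let $u_{\la_n}\to v$, with $\la_n\to0$ and all the $u_{\la_n}$ governed by $\pi$. Let $w\in\St$, and assume that $w-v\equiv m>0$ on a circuit $\xi$ of $\pi$. Then $\xi$ is critical, and for $n$ large
\begin{equation}\label{zero}
\sum_{\ga\in\xi}\int_0^1\si_\ga\big(s,-\la_nu_{\la_n}(\ga(s))\big)\,ds=0.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\ga\in\xi$, and put $v_n=u_{\la_n}\circ\ga$, $g_n=-\la_nv_n$. For $n$ large, $g_n>0$ on $\{v_\ga\le-m/2\}$. On the compact set $\{v_\ga\ge-m/2\}$ we have $w_\ga>0$, so that $h_\ga<0$ by Lemma \ref{descr}. Since $g_n\to0$ uniformly, it follows that $g_n>h_\ga$ in $[0,1]$ for $n$ large.

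For small $t>0$, the $C^1$ function $\varphi(s)=\int_0^s\si_\ga(r,g_n(r)-t)\,dr$ satisfies $H_\ga(s,\varphi')=g_n-t$. As $v_n$ is a supersolution with the state constraint condition at $1$, the difference $v_n-\varphi$ has no local minimum in $(0,1]$. Its minimum on any interval $[l,1]$ is thus attained at $l$, so it is nondecreasing. Letting $t\to0$ we get $v_n'\ge\si_\ga(s,g_n)$ a.e. Equality holds, because $v_n$ is a subsolution. Integration along $\xi$ gives \eqref{zero}, and letting $n\to\infty$ we see that $\xi$ is critical.
\end{proof}

If $Z$ is empty, Theorem \ref{comp} and the lemma apply to $w=v+1$, so that a critical circuit exists. The right hand side of \eqref{formula} below is therefore finite.

\begin{Theorem}\label{explicit}
Assume {\bf (H3)}.
\begin{itemize}
\item[{\bf i)}] As $\la\to0$, uniformly in $x\in\Gamma$,
\begin{equation}\label{formula}
u_\la(x)=\min\Big\{\min_{z\in Z}S(z,x),\ \min_{\xi\ \mathrm{critical}}\big(\theta_\xi(\la)+S(y_\xi,x)\big)\Big\}+o(1).
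\end{equation}
\item[{\bf ii)}] Let $\xi_1,\dots,\xi_k$ be a maximal family of pairwise disjoint critical circuits. Then $v\mapsto(v(y_{\xi_1}),\dots,v(y_{\xi_k}))$ embeds $\Omega$ isometrically in $\ell^k_\infty$. In particular $\Omega$ is isometric to a continuum of $\ell^\nu_\infty$.
\end{itemize}
\end{Theorem}

\begin{proof}
For {\bf i)}, it is enough to consider a sequence $\la_n\to0$ such that the $u_{\la_n}$ are governed by the same $\pi$ and converge to some $v$, and each $\theta_\xi(\la_n)$ has a limit $\bar\theta_\xi$. The minimum in \eqref{formula} then converges uniformly to a function $w$, which belongs to $\St$ by Lemma \ref{descr}. We have to show that $w=v$.

Let $\xi$ be critical, so that $v=v(y_\xi)+S(y_\xi,\cdot)$ on $\xi$. The left hand side of \eqref{zero} is nonnegative, because $u_{\la_n}$ is a subsolution. Given $\eps>0$, monotonicity yields $\Phi_\xi(\la_n,v(y_\xi)-\eps)\ge0$ for $n$ large. Hence $v(y_\xi)\le\bar\theta_\xi$. We also have $v\le0$ on $Z$, by \eqref{incl}. The definition of $S$ now gives $v\le w$.

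Suppose that $m=\max(w-v)>0$. By Theorem \ref{comp} and Lemma \ref{tight}, $w-v\equiv m$ on a critical circuit $\xi$ satisfying \eqref{zero}. By strict monotonicity, $\Phi_\xi(\la_n,v(y_\xi)+\eps)<0$ for $n$ large. Thus $w(y_\xi)\le\bar\theta_\xi\le v(y_\xi)$, a contradiction.

For {\bf ii)}, take $w,v\in\Omega$ with $m=\|w-v\|=\max(w-v)>0$. As above, $w-v\equiv m$ on a critical circuit. By maximality this circuit meets some $\xi_j$, on which $w-v$ is constant. So $(w-v)(y_{\xi_j})=m$.
\end{proof}

\begin{Corollary}\label{C1}
Assume {\bf (H3)}, {\bf (H4)}. If each $\partial_pH_\ga$ exists, is continuous in $(s,p)$, and vanishes only where $H_\ga=h_\ga$, then $u_\la$ converges.
\end{Corollary}

\begin{proof}
We show that each $\theta_\xi(\la)$ converges. Write $S_\ga=S(y_\xi,\ga(\cdot))$. Since $\xi$ is critical, $\Phi_\xi(\la,\theta)/\la$ is the sum over $\ga\in\xi$ of the terms
\[\int_0^1\frac{\si_\ga(s,-\la(\theta+S_\ga(s)))-\si_\ga(s,0)}{\la}\,ds.\]
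If $h_\ga<0$, this term tends to
\[-\int_0^1\frac{\theta+S_\ga(s)}{\partial_pH_\ga(s,\si_\ga(s,0))}\,ds,\]
which is affine and strictly decreasing in $\theta$. When all the arcs of $\xi$ are of this type, $\theta_\xi(\la)$ tends to the zero of the sum of these limits.

Otherwise, let $-\theta_*$ be the maximum of $S_\ga(s)$ over $s\in[0,1]$ and over the arcs of $\xi$ with $h_\ga=0$. For $\theta>\theta_*$ we have $\Phi_\xi=-\infty$. For $\theta<\theta_*$ the integrands relative to these arcs are positive, and they tend to $+\infty$ because $\partial_pH_\ga(s,\si_\ga(s,0))=0$. By Fatou's lemma $\Phi_\xi(\la,\theta)/\la\to+\infty$. Hence $\theta_\xi(\la)\to\theta_*$.
\end{proof}

\section{Prescribing the limit set}\label{examples}

Both constructions of this section start from the same observation. Let $K$ be a continuum in a normed space and $x_0\in K$. For each $k$ there is a finite $1/k$--dense sequence in $K$ which starts and ends at $x_0$ and has steps of length at most $1/k$. Placing these one after the other, we get a sequence $(x_n)_{n\ge0}$. We say that a curve $\vartheta$, defined on $[0,\infty)$, \emph{sweeps} $K$ if for each $n$ it runs along the segment from $x_n$ to $x_{n+1}$ during $[n,n+1]$. Its set of limit points at $+\infty$ is then $K$.

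\subsection{Smooth quasiconvex Hamiltonians}
We use a Hamiltonian which is strictly increasing, but infinitely flat, where it crosses the critical level; compare Corollary \ref{C1}. In a related setting, it is mentioned in \cite{NZ} that an infinitely flat nonlinear discount can destroy convergence.

\begin{Theorem}\label{smooth}
Let $\nu=\nu(\Gamma)\ge1$, and let $K$ be any continuum of $\ell^\nu_\infty$. There are $C^\infty$ Hamiltonians on $\Gamma$, satisfying {\bf (H1)}--{\bf (H4)} and with critical value $0$, for which $\Omega$ is isometric to $K$.
\end{Theorem}

\begin{proof}
\emph{The Hamiltonians.} Choose $R$ with $K\subset(-R,R)^\nu$. Using the same smooth transition on each $[n,n+1]$, we find a $C^\infty$ curve $\vartheta=(\vartheta_1,\dots,\vartheta_\nu)$ which sweeps $K$ and has bounded derivatives of every order. Let $\psi(s)=R\sin2\pi s$. For $|\theta|<R$, the set $\{s\in[0,1]\mid\theta+\psi(s)>0\}$ has measure
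\[P(\theta)=\frac12+\frac1\pi\arcsin\frac\theta R.\]
The functions $\kappa_j^+=P\circ\vartheta_j$ and $\kappa_j^-=1-\kappa_j^+$ take values in a compact subset of $(0,1)$ and have bounded derivatives of every order. We define $G_j(0)=0$ and
\[G_j(\pm q)=\pm\exp\Big(-\frac1q\,\kappa_j^\pm\big(\log\log\tfrac1q\big)\Big)\qquad\hbox{for small $q>0$.}\]
The exponent is at most $-\eta/q$ for some $\eta>0$, and its $k$-th derivative is $O(q^{-k-1})$. Its first derivative is $q^{-2}(\kappa_j^\pm+o(1))>0$. So $G_j$ is $C^\infty$ near $0$, and $G_j'>0$ in a punctured neighborhood of $0$. We extend it to a coercive $C^\infty$ function, strictly decreasing in $(-\infty,-1]$ and strictly increasing in $[-1,\infty)$.

Let $\xi_1,\dots,\xi_\nu$ be pairwise disjoint circuits. We set
\[H_\ga(s,p)=G_j(p-\psi'(s))\qquad\hbox{for $\ga\in\xi_j$,}\]
which also determines $H_{-\ga}$. On all the remaining arcs we take $H_\ga(s,p)=p^2-4R^2$. Conditions {\bf (H1)}--{\bf (H4)} hold.

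\smallskip
\emph{Reduction to the circuits.} Given $j$, consider the function equal to $\psi+2R$ on the arcs of $\xi_j$, to $\psi$ on the arcs of the other $\xi_i$, to $0$ at all other vertices, and affine on the remaining arcs. It is a subsolution to $H=0$. At a negative level, a subsolution $w$ would satisfy $w_\ga'<\psi'$ a.e. along $\xi_1$, which integration rules out. So $c(0)=0$. Writing $y_j=y_{\xi_j}$, the same function shows that $S(y_i,y_j)\ge2R$ for $i\ne j$.

The set $Z$ is empty. The integral $\int_0^1\si_\ga(s,0)\,ds$ vanishes for $\ga\in\xi_j$, and it is positive for all other arcs, including the inverses of these. Hence the critical circuits are exactly the $\xi_j$. On their arcs we have
\[S(y_j,\ga(s))=\psi(s),\qquad\si_\ga(s,a)=\psi'(s)+g_j(a),\]
where $g_j$ is the inverse of $G_j|_{[-1,\infty)}$. In particular $|\theta_{\xi_j}(\la)|\le R$, and \eqref{formula} reduces to
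\begin{equation}\label{red}
u_\la(y_j)=\theta_{\xi_j}(\la)+o(1).
\end{equation}

\smallskip
\emph{The asymptotics.} Put $\tau(a)=\log\log|\log a|$ for small $a>0$. The number $q=|g_j(\pm a)|$ satisfies $q\,|\log a|=\kappa_j^\pm(\log\log\frac1q)$. Thus $\log\frac1q=\log|\log a|+O(1)$, and $\log\log\frac1q=\tau(a)+o(1)$ as $a\to0$. For fixed $r>0$ we have $\tau(\la r)=\tau(\la)+o(1)$ and $\log(\la r)/\log\la\to1$. Since the $\kappa_j^\pm$ are Lipschitz continuous, it follows that
\[|\log\la|\;g_j(\pm\la r)=\pm\kappa_j^\pm(\tau(\la))+o(1)\qquad\hbox{as $\la\to0$.}\]
By monotonicity of $g_j$, the left hand side is bounded uniformly in $r\in[0,2R]$. For $|\theta|<R$, dominated convergence then gives
\begin{align*}
|\log\la|\int_0^1g_j\big(-\la(\theta+\psi)\big)\,ds
&=\kappa_j^+(\tau(\la))\,(1-P(\theta))-\kappa_j^-(\tau(\la))\,P(\theta)+o(1)\\
&=P\big(\vartheta_j(\tau(\la))\big)-P(\theta)+o(1).
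\end{align*}
The left hand side is a positive multiple of $\Phi_{\xi_j}(\la,\theta)$, and $P$ is strictly increasing. If $\vartheta_j(\tau(\la_n))\to t$ along a sequence $\la_n\to0$, the choices $\theta=t\pm\eps$ show that $\theta_{\xi_j}(\la_n)\to t$. In view of \eqref{red},
\[(u_\la(y_1),\dots,u_\la(y_\nu))=\vartheta(\tau(\la))+o(1).\]
The isometric embedding of Theorem \ref{explicit} {\bf ii)} therefore maps $\Omega$ onto $K$.
\end{proof}

Theorems \ref{explicit} and \ref{smooth} determine, up to isometry, all the limit sets allowed by the assumptions of \cite{PS}. The choice $K=[0,1]^\nu$ shows that the dimension bound of Theorem \ref{main1} is attained on every network. We also obtain:

\begin{Corollary}
The following properties of a network $\Gamma$ are equivalent:
\begin{itemize}
\item[{\bf i)}] $\Gamma$ is a tree;
\item[{\bf ii)}] $u_\la$ converges for all Hamiltonians satisfying {\bf (H1)}, {\bf (H2)}, {\bf (F)};
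\item[{\bf iii)}] $u_\la$ converges for all $C^\infty$ Hamiltonians satisfying {\bf (H1)}--{\bf (H4)}.
\end{itemize}
\end{Corollary}

\subsection{Infinitely many changes of sign}
Without {\bf (F)}, the only topological restriction on $\Omega$ is the one in Proposition \ref{compact}. As in Ziliotto's example \cite{Z}, our building blocks are affine solutions whose slope depends on $\la$.

\begin{Theorem}\label{wild}
For any network $\Gamma$ and any continuum $K$ there are Hamiltonians satisfying {\bf (H1)}, {\bf (H2)}, with critical value $0$, for which $\Omega$ is homeomorphic to $K$.
\end{Theorem}

\begin{proof}
We embed $K$ in the Hilbert cube $[-1,1]^{\mathbb N}$, normed by $\sum_j2^{-j}|x_j|$. Let $\vartheta=(\vartheta_j)_{j\ge1}$ sweep $K$ and be affine on each $[n,n+1]$. Then $|\vartheta_j|\le1$ and $|\vartheta_j'|\le2$.

For $j\ge1$ and $k=1,2,3$ put $z_j=2^{-j}$, $r_j=z_j/10$ and $I_j^k=[z_j-kr_j,z_j+kr_j]$. The intervals $I_j^3$ are pairwise disjoint. Take $C^1$ functions $0\le\chi_j\le1$, equal to $1$ on $I_j^2$ and to $0$ outside $I_j^3$, with $|\chi_j'|\le2/r_j$. For $t\in(0,1]$ define
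\[\psi_t(s)=\sum_j\chi_j(s)\,\big[(t-6)(s-z_j)+r_j\,\vartheta_j(-\log t)\big].\]
We have $|\psi_t|\le19r_j$ on $I_j^3$, $|\psi_t'|\le44$ in $(0,1)$, and $\psi_t(0)=\psi_t(1)=0$.

Let $E=\{0,1\}\cup\bigcup_jI_j^1$ and $t(p)=\min\{1,(p+6)^+\}$. On one arc $\ga$ we set
\[H_\ga(s,p)=-t(p)\,\psi_{t(p)}(s)-38\dist(s,E)+(|p|-44)^+,\]
the first term being $0$ when $t(p)=0$. On the arcs other than $\pm\ga$ we take the Hamiltonian $|p|$. Conditions {\bf (H1)}, {\bf (H2)} hold.

Let $\la\le1$. On $I_j^2$ we have $t(\psi_\la')=\la$, so that
\[\la\psi_\la+H_\ga(s,\psi_\la')=-38\dist(s,E).\]
On $I_j^3\setminus I_j^2$ the left hand side is at most $38r_j-38\dist(s,E)\le0$. Outside the $I_j^3$ all the $\psi_t$ vanish, and it is again nonpositive. Hence $\psi_\la$, extended by $0$ to the other arcs, is a subsolution to \eqref{HJ}, and it lies below $u_\la$.

In $I_j^1$ the function $\psi_\la$ is a solution. At the endpoints we have, for a.e. $t\in(0,1)$,
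\[\frac d{dt}\big(-t\,\psi_t(z_j\pm r_j)\big)=r_j\big[\pm(6-2t)-\vartheta_j(-\log t)+\vartheta_j'(-\log t)\big],\]
which has the sign $\pm$. So $H_\ga(z_j+r_j,\cdot)$ is nondecreasing in $[-6,\infty)$, and $H_\ga(z_j-r_j,\cdot)$ is nonincreasing in $(-\infty,-5]$. Test functions from below have slope at least $\la-6$ at the right endpoint, and at most $\la-6$ at the left one. Therefore $\psi_\la|_{I_j^1}$ satisfies the state constraint condition at both endpoints, and Lemma \ref{max} gives $u_\la\circ\ga\le\psi_\la$ in $I_j^1$.

On the other arcs, and at $s=0,1$ on $\ga$, the minimum in $p$ of the Hamiltonian is $0$, and so $u_\la\le0$ there. Altogether
\begin{equation}\label{exact}
u_\la\circ\ga=\psi_\la\ \hbox{ on $E$},\qquad u_\la=0\ \hbox{ on the other arcs.}
\end{equation}
In particular $c(0)=0$, by Proposition \ref{compact}. Since $u_\la(\ga(z_j))=r_j\vartheta_j(-\log\la)$, the continuous map $v\mapsto(v_\ga(z_j)/r_j)_{j\ge1}$ sends $\Omega$ onto $K$.

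As $\Omega$ is compact, it remains to check that this map is injective. By \eqref{exact}, two limit points $w$, $v$ with the same image agree on $\ga(E)$ and on the other arcs. Let $(l,r)$ be a component of $[0,1]\setminus E$, and let $s\in(l,r)$. The function $H_\ga(s,\cdot)$ is negative in a neighborhood of $p=-6$. Outside this neighborhood it consists of finitely many pieces, each real analytic up to its endpoints. So $s$ is a good point. Theorem \ref{key} and Proposition \ref{loccomp}, applied in $[l,r]$ to $(w_\ga,v_\ga)$ and to $(v_\ga,w_\ga)$, give $w_\ga=v_\ga$ there.
\end{proof}

\appendix

\section{Networks and circuits}\label{networks}

We follow \cite{PS}. A \emph{network} is a connected set $\Gamma=\bigcup_{\ga\in\EN}\ga([0,1])\subset\R^N$. Here $\EN$ is a finite family of regular simple curves, possibly closed, called \emph{arcs}. With each $\ga$ it contains the inverse arc $(-\ga)(s)=\ga(1-s)$, and $\ga((0,1))$ meets no arc other than $\pm\ga$. The initial and terminal points $\ga(0)$, $\ga(1)$ of the arcs are the \emph{vertices}. Loops and multiple arcs are allowed.

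A \emph{circuit} is a sequence of arcs $\xi=(\ga_1,\dots,\ga_M)$, taken up to cyclic permutation, such that
\begin{itemize}
\item[--] $\ga_i(1)=\ga_{i+1}(0)$ for all $i$ modulo $M$;
\item[--] the vertices $\ga_i(1)$ are distinct;
\item[--] $\xi$ is not of the form $(\ga,-\ga)$.
\end{itemize}
The last requirement is not made in \cite{PS}. With it, circuits correspond to the oriented simple closed curves contained in $\Gamma$. We also write $\xi$ for the union of the supports of its arcs.

We denote by $\nu(\Gamma)$ the largest number of pairwise disjoint circuits. The network is a \emph{tree} if $\nu(\Gamma)=0$, and $\ell^0_\infty$ is a single point.

\section{Basic facts on viscosity solutions}\label{basic}

\begin{proof}[Proof of Lemma \ref{max}]
This is Soner's argument \cite{So}. Up to a reflection, $s_0>l$. Let $J$ be a compact interval, a neighborhood of $s_0$ in $I$, on which $s_0$ maximizes $w-v$. Let $(s_\eps,t_\eps)$ maximize over $J\times J$ the function
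\[w(s)-v(t)-\eps^{-2}(s-t+\eps)^2-(t-s_0)^2.\]
Comparing with the value at $(s_0-\eps,s_0)$, we first get $|s_\eps-t_\eps|=O(\eps)$. Since $w$ is Lipschitz continuous, the same comparison then shows that both penalization terms are $O(\eps)$. So $t_\eps\to s_0$, and $s_\eps=t_\eps-\eps+o(\eps)$ is interior to $J$ for small $\eps$. The point $t_\eps$ is either interior to $J$ or equal to $s_0=r$. With $p_\eps=2\eps^{-2}(s_\eps-t_\eps+\eps)$ we obtain
\[H(s_\eps,p_\eps)\le f(s_\eps),\qquad H\big(t_\eps,p_\eps-2(t_\eps-s_0)\big)\ge g(t_\eps).\]
The $p_\eps$ are bounded by coercivity, and we conclude by letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
We follow the ergodic approximation of \cite{LPV}. The constants $-\la^{-1}\max_{\ga,s}H_\ga(s,0)$ and $-\la^{-1}\min_{\ga,s}h_\ga(s)$ are a subsolution and a supersolution to \eqref{HJ}. By Theorem \ref{PS} the $\la u_\la$ are equibounded, so the $u_\la$ are equi--Lipschitz on the arcs.

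Fix $x_0\in\Gamma$. Along some sequence $\la_n\to0$, the functions $-\la_nu_{\la_n}$ tend to a constant $a$, the functions $u_{\la_n}-u_{\la_n}(x_0)$ tend to some $v$, and the arcs in Definition \ref{defsol} {\bf ii)} do not depend on $n$. Viscosity inequalities and the state constraint condition pass to uniform limits, so $v$ solves $H(x,v')=a$. If $w$ is a subsolution at a level $a'$, Lemma \ref{max} at a maximizer of $w-v$ gives $a\le a'$. Hence $a=c(0)$.

The functions $v-\|v\|-a/\la$ and $v+\|v\|-a/\la$ are a subsolution and a supersolution to \eqref{HJ}, and so $\|u_\la+a/\la\|\le2\|v\|$. The previous argument shows that all the limit points of $u_\la+a/\la$ solve the equation at level $a$.

Finally, Theorem \ref{PS} gives $\|u_\la-u_\mu\|\le|\la-\mu|\,\|u_\mu\|/\la$, so that $\la\mapsto u_\la$ is continuous. The closures of the sets $\{u_\la+a/\la\mid0<\la\le\eps\}$ thus form a nested family of continua. Their intersection $\Omega$ is a continuum.
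\end{proof}

\end{document}
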